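\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\hC}{\mathbb{C}}
\newcommand{\hE}{\mathbb{E}}
\newcommand{\hF}{\mathbb{F}}
\newcommand{\hP}{\mathbb{P}}
\newcommand{\hQ}{\mathbb{Q}}
\newcommand{\hR}{\mathbb{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\al}{\alpha}
\newcommand{\ta}{{\tilde\alpha}}
\newcommand{\ha}{{\hat\alpha}}

\title{\bf A Short Proof of Well-posedness for a General\\
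Conditional McKean--Vlasov SDE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Buckdahn, Li and Ma on weak existence
and uniqueness in law for {\it conditional McKean--Vlasov SDEs}, whose
coefficients depend on the conditional law of the state given a state-dependent
observation. The original proof rests on a pathwise bound for a whole family of
Girsanov kernels, and to obtain it the observation drift is assumed to have a
product structure. We show that no such bound is needed. We run a Picard
iteration on the coefficient processes and, when comparing two $n$-th iterates,
localize only the $2n$ kernels that occur. A single inequality then gives both
existence and uniqueness. The argument uses only boundedness and Lipschitz
continuity, so it also removes the structural assumption and allows correlated
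noise.
\end{abstract}

\section{Introduction}

This paper concerns the {\it conditional McKean--Vlasov} stochastic
differential equation (SDE)
\begin{equation}\label{SDE}
\left\{
\begin{aligned}
dX_t&=b(\Theta_t)\,dt+\sigma_1(\Theta_t)\,dB^1_t+\sigma_2(\Theta_t)\,dB^2_t,
   &\quad X_0&=x,\\
dY_t&=h(\Theta_t)\,dt+dB^2_t, & Y_0&=0,\\
\Theta_t&=\big(t,U_{\cdot\wedge t},X_{\cdot\wedge t},
   \mu^{X|Y}_{\cdot\wedge t}\big), & U&=(B^1,Y),
\end{aligned}
\right.
\end{equation}
on an interval $[0,T]$. Here $(B^1,B^2)$ is a Brownian motion under a
probability $\hP$, and $\mu^{X|Y}_t=\hP\{X_t\in\cdot\,|\,\cF^Y_t\}$ is the
conditional law of the state given the past of the observation $Y$. Thus
(\ref{SDE}) is a filtering model in which the filter feeds back into the
dynamics. For $h\equiv0$ it is a McKean--Vlasov equation with common noise
(see, e.g., \cite{HSS}).

Buckdahn, Li and Ma \cite{BLM} proved that (\ref{SDE}) has a weak solution,
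unique in law, when the coefficients are bounded and Lipschitz, $\sigma_2=0$,
and
\begin{equation}\label{structure}
h(\Theta_t)=\sum_{i=1}^N f_i(t,X_t)\,g_i(t,Y_{\cdot\wedge t}),
\qquad f_i\in C^{1,2}_b,\quad g_i\ \text{bounded and measurable}.
\end{equation}
They left the removal of (\ref{structure}) for future work. Du, Li and Ye
\cite{DLY} later constructed a particle approximation of the equation,
referring to \cite{BLM} for its well-posedness. Feng and Ma \cite{FM} connected
it to a nonlinear Zakai equation by superposition principles, and described the
well-posedness of the general equation as unresolved. We know of no proof of
the theorem other than the original one.

The difficulty is the following. Under a reference probability $\hQ$ that makes
$(B^1,Y)$ a Brownian motion, the conditional law is a quotient of two
conditional expectations weighted by a Girsanov kernel. This quotient is
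Lipschitz only with a {\it random} constant, which depends on the kernel and so
changes at every step of an iteration. In \cite{BLM} all these constants are
dominated pathwise by a single process, by means of an integration by parts
that requires (\ref{structure}). That process defines a sequence of stopped
fixed-point problems, which are solved separately, shown to be consistent, and
patched together.

Our observation is that a common pathwise bound is unnecessary. Let $\sT$ be
the mapping to be iterated. A comparison of $\sT^n\al$ with $\sT^n\ta$ involves
only $n$ random Lipschitz constants, and these have uniformly bounded second
moments. Stopping when one of them reaches a level $R$ leads to
\begin{equation}\label{key0}
\|\sT^n\al-\sT^n\ta\|^2\le\frac{(CR)^n}{n!}\,\|\al-\ta\|^2+\frac{Cn}{R^2}.
\end{equation}
The first term is the usual Picard bound, and the second is Chebyshev's
inequality. For $R=n^{2/3}$ both tend to zero, and a unique fixed point on all
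of $[0,T]$ follows at once. To keep the proof of (\ref{key0}) short, we take as
the unknown $\al$ the bounded process of the coefficients themselves. The state
and the logarithm of the Girsanov kernel are then explicit integrals of $\al$,
and Doob's inequality is all that is needed to compare them. In this way we
dispense with the pathwise bound and the patching, and also with the auxiliary
SDEs, the conditional Gronwall estimates and the use of Kolmogorov's criterion
in \cite{BLM}. We obtain weak existence (Theorem \ref{exist}) and uniqueness in
law (Theorem \ref{unique}) for all bounded Lipschitz coefficients, without
(\ref{structure}) and without assuming $\sigma_2=0$.

Several ingredients are borrowed. From \cite{BLM} we keep the fixed-point
approach under the reference probability, the estimate of the quotient by
Kantorovich--Rubinstein duality, and the use of stopping times of the
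observation filtration. Localization of weighted systems by stopping times
appears earlier in Kurtz and Xiong \cite{KX}. Logarithmic weights are used in
\cite{DLY}, and our Lemma \ref{weighted} is a variant of
\cite[Proposition 4.1]{BLM} and \cite[Lemma 3.1]{DLY}. Letting the factor
$1/n!$ absorb Lipschitz constants that grow with $n$ is an old device, found
for instance in Lanford's work on infinite particle systems \cite{Lanford}. No
result of these papers is used in the proofs.

Section 2 contains the assumptions and an elementary lemma. The mapping $\sT$
is defined in Section 3, and (\ref{key0}) is proved in Section 4. Existence and
uniqueness are deduced in Sections 5 and 6.

\section{Preliminaries}

The processes $X$, $B^1$ and $Y$ take values in $\hR^d$, $\hR^m$ and $\hR^k$,
and all finite-dimensional spaces carry the Euclidean norm. We write
$\hC^n_T=C([0,T];\hR^n)$, and for a path $z$ we put
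$z^*_t=\sup_{s\le t}|z_s|$ and $z^{*,2}_t=(z^*_t)^2$. The filtration
$\hF^Y=\{\cF^Y_t\}$ is generated by $Y$ and the null sets. All probabilities
that we consider on a given space are equivalent, so the null sets are
unambiguous. From stochastic calculus we need only Doob's inequality, It\^o's
isometry, Girsanov's theorem for bounded drifts, and Bayes' rule (see
\cite{KS}).

Let $\sP_1$ be the set of probability measures on $\hR^d$ with finite first
moment, equipped with the $1$-Wasserstein metric $W_1$, and let
$\sC_T(\sP_1)=C([0,T];\sP_1)$. We write $\nu(f)=\int f\,d\nu$. The space
$\sP_1$ is Polish, and the Kantorovich--Rubinstein formula states that
\begin{equation}\label{KR}
W_1(\nu,\nu')=\sup_{f\in\Lambda}|\nu(f)-\nu'(f)|,
\end{equation}
where $\Lambda$ is the set of $1$-Lipschitz functions with $f(0)=0$ (see
\cite[Chapter 6]{Villani}). By dominated convergence, $\Lambda$ may be replaced
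in (\ref{KR}) by a countable subset that is dense for locally uniform
convergence. Since balls generate the Borel $\sigma$-field of $\sP_1$, a
$\sP_1$-valued mapping $\nu$ is therefore measurable as soon as $\nu(f)$ is
measurable for every $f\in\Lambda$.

The following lemma is all that we need to know about normalized weighted laws.

\begin{lem}\label{weighted}
Let $Z=(\xi,\ell)$ and $Z'=(\xi',\ell')$ be $\hR^d\times\hR$-valued random
variables on a probability space with expectation $\bE$, and suppose that
$\kappa:=\bE[e^{10|Z|}+e^{10|Z'|}]<\infty$. Define probability measures by
\[
\nu(f)=\frac{\bE[e^{\ell}f(\xi)]}{\bE[e^{\ell}]},\qquad
\nu'(f)=\frac{\bE[e^{\ell'}f(\xi')]}{\bE[e^{\ell'}]}.
\]
Then their first moments are at most $\kappa$, and
$W_1(\nu,\nu')^2\le4\kappa\,\bE[|Z-Z'|^2]$.
\end{lem}

\begin{proof}
Put $M=|Z|\vee|Z'|$, $D=|Z-Z'|$ and $a=\kappa^{1/10}\ge1$. For $f\in\Lambda$
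let $F=e^\ell f(\xi)$ and $G=e^\ell$, and define $F'$, $G'$ likewise. Then
\[
|F|,\,|F'|\le e^{2M},\qquad |G-G'|\le e^MD,\qquad
|F-F'|\le(1+M)e^MD\le e^{2M}D.
\]
By Jensen's inequality, $\bE[e^{pM}]\le a^p$ for $0\le p\le10$, and both
$1/\bE G$ and $1/\bE G'$ are at most $\bE[e^M]\le a$. The choice $f=|\cdot|$
bounds the first moments by $a^3\le\kappa$. For any $f\in\Lambda$, the
Cauchy--Schwarz inequality gives
\[
|\nu(f)-\nu'(f)|
\le\frac{\bE|F-F'|}{\bE G}+\frac{\bE|F'|\;\bE|G-G'|}{\bE G\;\bE G'}
\le(a^3+a^5)\,\bE[D^2]^{1/2}\le2\sqrt\kappa\;\bE[D^2]^{1/2}.
\]
Now apply (\ref{KR}).
\end{proof}

The next assumption is in force throughout, and no other is made.

\begin{assum}\label{assump}
The function $\varphi=(b,\sigma_1,\sigma_2,h)$, defined on
$[0,T]\times\hC^{m+k}_T\times\hC^d_T\times\sC_T(\sP_1)$ with values in
$V:=\hR^d\times\hR^{d\times m}\times\hR^{d\times k}\times\hR^k$, is Borel
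measurable. There is a constant $K$ such that $|\varphi|\le K$ and, for all
values of the arguments,
\begin{equation}\label{Lip}
|\varphi(t,u,z,\mu)-\varphi(t,u,z',\mu')|
\le K\Big[(z-z')^*_t+\sup_{s\le t}W_1(\mu_s,\mu'_s)\Big].
\end{equation}
\end{assum}

Constants denoted by $C$ depend only on $K$, $T$, $x$ and the dimensions, and
may change from one occurrence to the next. Constants $C_p$ may also depend
on $p$.

\begin{defn}\label{weak}
We call $(\Omega,\cF,\hF,\hP,(B^1,B^2),(X,Y))$ a weak solution of
{\rm(\ref{SDE})} when

{\rm(i)} the filtered space $(\Omega,\cF,\hF,\hP)$ satisfies the usual
conditions and carries the $\hF$-Brownian motion $(B^1,B^2)$;

{\rm(ii)} $(X,Y)$ is continuous and $\hF$-adapted, and the conditional laws
$\mu^{X|Y}_t$ have a version with paths in $\sC_T(\sP_1)$;

{\rm(iii)} with this version, {\rm(\ref{SDE})} holds on $[0,T]$, $\hP$-a.s.
\end{defn}

\begin{rem}
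This is the notion of solution in \cite[Definition 2.3]{BLM}. Condition (ii)
spells out the requirement that the terms of the equation be defined, and
square integrability is automatic. Assumption \ref{assump} is
\cite[Assumption 2.2]{BLM}, where $d=m=k=1$ and $\sigma_2=0$. Our variable $u$
carries the dependence of the coefficients both on the observation path and on
the sample point of the canonical space of $(B^1,Y)$. As in \cite{BLM}, the
observation noise has unit coefficient. A constant invertible coefficient
$\hat\sigma$ is reduced to this case by passing to $\hat\sigma^{-1}Y$, which
generates the same filtration.
\end{rem}

\section{The Solution Scheme}

By a {\it reference set-up} we mean a filtered space $(\Omega,\cF,\hF,\hQ)$
satisfying the usual conditions, together with an $(\hF,\hQ)$-Brownian motion
$U=(B^1,Y)$. The filtration may be larger than that of $U$. We fix such a
set-up, and write $\hE$ for the $\hQ$-expectation and
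$\hE^Y=\hE[\,\cdot\,|\cF^Y_T]$. The increments of $Y$ after time $t$ are
independent of $\cF_t$, and hence
\begin{equation}\label{indep}
\hE^Y[\xi]=\hE[\xi\,|\,\cF^Y_t]\qquad
\text{for every integrable $\cF_t$-measurable $\xi$}.
\end{equation}

Let $\sA$ be the set of $V$-valued, $\hF$-progressively measurable processes
$\al=(\beta,\gamma,\rho,\eta)$ with $|\al|\le K$, identified when they agree
$dt\otimes d\hQ$-a.e. Under the norm $\|\al\|^2=\hE\int_0^T|\al_t|^2dt$ it is a
complete metric space of diameter at most $2K\sqrt T$. We regard $\al_t$ as a
guess for $\varphi(\Theta_t)$, and define the corresponding state and
log-likelihood $Z^\al=(X^\al,\ell^\al)$ by
\begin{equation}\label{Z}
\begin{aligned}
X^\al_t&=x+\int_0^t(\beta_s-\rho_s\eta_s)\,ds+\int_0^t\gamma_s\,dB^1_s
          +\int_0^t\rho_s\,dY_s,\\
\ell^\al_t&=\int_0^t\eta_s\cdot dY_s-\frac12\int_0^t|\eta_s|^2ds.
\end{aligned}
\end{equation}
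For all $\al,\ta\in\sA$, $p\ge1$ and $\hF$-stopping times $\tau\le T$ we have
\begin{gather}
\hE\big[(Z^\al-Z^\ta)^{*,2}_\tau\big]
   \le C\,\hE\int_0^\tau|\al_s-\ta_s|^2ds,\label{Doob}\\
\hE\big[\exp\{p\,(Z^\al)^*_T\}\big]\le C_p.\label{expmom}
\end{gather}
Indeed, the integrands in (\ref{Z}) are Lipschitz functions of $\al_s$ on the
ball of radius $K$, so (\ref{Doob}) follows from the Doob and Cauchy--Schwarz
inequalities. Next, each coordinate of $Z^\al$ is a process bounded by $C$ plus
a continuous martingale $N$ with $N_0=0$ and $\langle N\rangle_T\le K^2T$.
Doob's inequality for the submartingales $e^{\pm pN/2}$ gives
$\hE[e^{pN^*_T}]\le4\hE[e^{pN_T}+e^{-pN_T}]\le8e^{p^2K^2T/2}$, and
(\ref{expmom}) follows by H\"older's inequality.

By Girsanov's theorem, $d\hP^\al=e^{\ell^\al_T}d\hQ$ defines a probability
under which $(B^1,Y-\int_0^\cdot\eta_sds)$ is an $\hF$-Brownian motion. By
Bayes' rule and (\ref{indep}), the conditional law of $X^\al_t$ given $\cF^Y_t$
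under $\hP^\al$ is given by the Kallianpur--Striebel formula
\begin{equation}\label{KS}
\mu^\al_t(f)=\frac{\hE^Y[e^{\ell^\al_t}f(X^\al_t)]}{\hE^Y[e^{\ell^\al_t}]}.
\end{equation}
We always compute $\hE^Y$ by integrating against a regular conditional law,
given $\cF^Y_T$, of the whole path $Z^\al$, or of the pair $(Z^\al,Z^\ta)$ when
two processes are compared. These laws exist because the path spaces are
Polish, and the marginals of the law of the pair agree a.s.\ with the
individual laws. Thus, outside one null set, $\hE^Y$ is an ordinary
expectation, simultaneously for all $t$ and $f$.

The {\it solution mapping} replaces the guess by the coefficients that it
produces:
\begin{equation}\label{T}
(\sT\al)_t=\varphi\big(t,U_{\cdot\wedge t},X^\al_{\cdot\wedge t},
\mu^\al_{\cdot\wedge t}\big),\qquad t\in[0,T].
\end{equation}
We shall see that $\sT$ is well defined, and that its fixed points correspond
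to the weak solutions of (\ref{SDE}).

\section{The Main Estimates}

The random Lipschitz constants are expressed through the nondecreasing
processes
\[
\zeta^\al_t=\hE^Y\big[\exp\{10\,(Z^\al)^*_t\}\big],\qquad t\in[0,T].
\]
By Jensen's inequality and (\ref{expmom}),
\begin{equation}\label{zeta}
\hE[(\zeta^\al_T)^p]\le C_p,\qquad \al\in\sA,\quad p\ge1.
\end{equation}
On the null set where $\zeta^\al_T=\infty$ we redefine $\zeta^\al\equiv1$ and
$\mu^\al\equiv\delta_0$.

\begin{lem}\label{onestep}
Let $\al,\ta\in\sA$. The process $\zeta^\al$ and the $\sP_1$-valued process
$\mu^\al$ are continuous and $\hF^Y$-adapted, and $\sT\al\in\sA$. Almost
surely, for all $t\in[0,T]$,
\begin{equation}\label{W}
\sup_{s\le t}W_1(\mu^\al_s,\mu^\ta_s)^2
\le4(\zeta^\al_t+\zeta^\ta_t)\,\hE^Y\big[(Z^\al-Z^\ta)^{*,2}_t\big].
\end{equation}
\end{lem}

\begin{proof}
We use Lemma \ref{weighted} with $\bE=\hE^Y$. Applied to $Z^\al_s$ and
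$Z^\ta_s$, it shows that $\mu^\al_s\in\sP_1$ and gives (\ref{W}). Applied to
$Z^\al_s$ and $Z^\al_t$, it gives
\[
W_1(\mu^\al_s,\mu^\al_t)^2\le8\zeta^\al_T\,\hE^Y[|Z^\al_s-Z^\al_t|^2].
\]
Since $\zeta^\al_T<\infty$, dominated convergence under $\hE^Y$ shows that
$\mu^\al$ and $\zeta^\al$ are continuous. They are $\hF^Y$-adapted by
(\ref{indep}) and the measurability criterion following (\ref{KR}). The
argument of $\varphi$ in (\ref{T}) is then a continuous adapted process, so
$\sT\al$ is progressively measurable. It is bounded by $K$.
\end{proof}

We come to the inequality on which everything rests.

\begin{prop}\label{main}
There is a constant $C$ such that, for all $\al,\ta\in\sA$, all integers
$n\ge1$ and all $R\ge1$,
\begin{equation}\label{key}
\|\sT^n\al-\sT^n\ta\|^2\le\frac{(CR)^n}{n!}\,\|\al-\ta\|^2+\frac{Cn}{R^2}.
\end{equation}
\end{prop}

\begin{proof}
Write $\al^j=\sT^j\al$ and $\ta^j=\sT^j\ta$, and put
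\[
A^j_t=\zeta^{\al^j}_t+\zeta^{\ta^j}_t,\qquad
\tau=\inf\Big\{t\in[0,T]:\max_{0\le j<n}A^j_t\ge R\Big\}\wedge T.
\]
By Lemma \ref{onestep}, $\tau$ is an $\hF^Y$-stopping time. By (\ref{zeta}) and
Chebyshev's inequality,
\begin{equation}\label{bad}
\hQ\{\tau<T\}\le\sum_{j=0}^{n-1}\hQ\{A^j_T\ge R\}\le\frac{Cn}{R^2}.
\end{equation}
Now set
\[
D^j_t=(Z^{\al^j}-Z^{\ta^j})^{*,2}_t,\qquad
v_j(t)=\hE\int_0^{t\wedge\tau}|\al^j_s-\ta^j_s|^2ds.
\]
Let $0\le j<n$. On the event $\{t<\tau\}$ we have $A^j_t\le R$, so that
(\ref{Lip}) and (\ref{W}) give
\[
|\al^{j+1}_t-\ta^{j+1}_t|^2\le2K^2\big(D^j_t+4R\,\hE^Y[D^j_t]\big).
\]
This event belongs to $\cF^Y_T$. Integrating over it, and then using
(\ref{Doob}), we find
\[
\hE\big[\one_{\{t<\tau\}}|\al^{j+1}_t-\ta^{j+1}_t|^2\big]
\le10K^2R\,\hE\big[\one_{\{t<\tau\}}D^j_t\big]
\le10K^2R\,\hE\big[D^j_{t\wedge\tau}\big]\le CR\,v_j(t).
\]
Hence $v_{j+1}(t)\le CR\int_0^tv_j(s)\,ds$. Since $v_0\le\|\al-\ta\|^2$,
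induction on $j$ yields
\[
v_n(T)\le\frac{(CRT)^n}{n!}\,\|\al-\ta\|^2.
\]
Finally, $|\al^n-\ta^n|\le2K$, and so
$\|\al^n-\ta^n\|^2\le v_n(T)+4K^2T\,\hQ\{\tau<T\}$. In view of (\ref{bad}),
this proves (\ref{key}).
\end{proof}

\section{Existence of a Weak Solution}

\begin{thm}\label{fixed}
Under Assumption \ref{assump}, on every reference set-up the mapping $\sT$ has
exactly one fixed point in $\sA$.
\end{thm}

\begin{proof}
Take $R=n^{2/3}$ in (\ref{key}). Since $n!\ge(n/e)^n$,
\[
\sup_{\al,\ta\in\sA}\|\sT^n\al-\sT^n\ta\|^2
\le4K^2T\,\big(Ce\,n^{-1/3}\big)^n+Cn^{-1/3}\longrightarrow0
\qquad(n\to\infty).
\]
So there is at most one fixed point. The choice $\ta=\sT^j\al$, with $j$
arbitrary, shows that $(\sT^n\al)_n$ is a Cauchy sequence. Let $\bar\al\in\sA$
be its limit. By (\ref{key}) for a single step,
\[
\|\sT\bar\al-\sT^{n+1}\al\|^2\le CR\,\|\bar\al-\sT^n\al\|^2+CR^{-2}.
\]
Letting first $n\to\infty$ and then $R\to\infty$, we get
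$\sT\bar\al=\bar\al$.
\end{proof}

\begin{thm}\label{exist}
Under Assumption \ref{assump}, equation {\rm(\ref{SDE})} has a weak solution.
\end{thm}

\begin{proof}
Take any reference set-up, and let $\al=(\beta,\gamma,\rho,\eta)$ be the fixed
point of $\sT$. Put $\hP=\hP^\al$, $X=X^\al$ and $B^2=Y-\int_0^\cdot\eta_sds$.
We saw in Section 3 that $(B^1,B^2)$ is an $(\hF,\hP)$-Brownian motion and that
$\mu^\al$ is a version of $\mu^{X|Y}$. This version is continuous by Lemma
\ref{onestep}. By (\ref{Z}),
\[
dX_t=\beta_t\,dt+\gamma_t\,dB^1_t+\rho_t\,dB^2_t,\qquad
dY_t=\eta_t\,dt+dB^2_t,
\]
and $\al=\sT\al$ says that $\al_t=\varphi(\Theta_t)$, $dt\otimes d\hP$-a.e.
This is (\ref{SDE}).
\end{proof}

\begin{rem}
Theorem \ref{fixed} also contains the fixed-point theorem for measure-valued
processes in \cite[Theorem 5.3]{BLM}. The mapping considered there freezes a
continuous $\hF^Y$-adapted process $\mu$ in the coefficients and solves the
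resulting classical Lipschitz SDE. In our notation it is
$\mu\mapsto\mu^{\al(\mu)}$, where $\al(\mu)$ is the unique $\al\in\sA$ with
$\al_t=\varphi(t,U_{\cdot\wedge t},X^\al_{\cdot\wedge t},\mu_{\cdot\wedge t})$.
Let $\bar\al$ be the fixed point of $\sT$. Then $\al(\mu^{\bar\al})=\bar\al$,
so $\mu^{\bar\al}$ is a fixed point of that mapping. Conversely, if
$\mu=\mu^{\al(\mu)}$, then $\al(\mu)$ is fixed by $\sT$, and so
$\mu=\mu^{\bar\al}$. Moreover
$\sup_tW_1(\mu^{\bar\al}_t,\delta_0)\le2\zeta^{\bar\al}_T$ by Lemma
\ref{weighted}, so this supremum has moments of all orders by (\ref{zeta}).
\end{rem}

\section{Uniqueness in Law}

The {\it canonical} reference set-up is the space $\hat\Omega=\hC^{m+k}_T$ with
the Wiener measure $\hat\hQ$, the coordinate process $(\hat B^1,\hat Y)$ and
its augmented filtration $\{\hat\cF_t\}$. Let $\hat\sT$ be its solution mapping
and $\ha$ the fixed point. Denote by $(\hat B^1,\hat B^2,\hat X,\hat Y)$, under
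$\hat\hP$, the weak solution built from $\ha$ in Theorem \ref{exist}.

\begin{thm}\label{unique}
Under Assumption \ref{assump}, every weak solution of {\rm(\ref{SDE})}
satisfies
\[
\hP\circ(B^1,B^2,X,Y)^{-1}
=\hat\hP\circ(\hat B^1,\hat B^2,\hat X,\hat Y)^{-1}.
\]
In particular, any two weak solutions have the same law.
\end{thm}

\begin{proof}
We exhibit two fixed points on the space of the given solution. First put
$\al_t=(\beta_t,\gamma_t,\rho_t,\eta_t)=\varphi(\Theta_t)$ and
\[
d\hQ=\exp\Big\{-\int_0^T\eta_s\cdot dB^2_s
-\frac12\int_0^T|\eta_s|^2ds\Big\}\,d\hP.
\]
By Girsanov's theorem, $(\Omega,\cF,\hF,\hQ)$ and $U=(B^1,Y)$ form a reference
set-up, and $\al\in\sA$. Substituting $dB^2_t=dY_t-\eta_tdt$, we see that
$X=X^\al$ and $\hP=\hP^\al$. Thus $\mu^{X|Y}$ and $\mu^\al$ are continuous
versions of the same conditional laws, and so they are indistinguishable. Hence
$\al=\sT\al$.

Next, view $U$ as a mapping from $\Omega$ to $\hat\Omega$. It carries $\hQ$ to
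$\hat\hQ$ and is $\cF_t/\hat\cF_t$-measurable for each $t$, so
$\ta:=\ha\circ U$ belongs to $\sA$. Stochastic integration commutes with
composition with $U$: this is clear for elementary integrands and extends by
It\^o's isometry. Therefore $Z^\ta=Z^\ha\circ U$. In particular $(Z^\ta,Y)$ has
the same law under $\hQ$ as $(Z^\ha,\hat Y)$ has under $\hat\hQ$. The same
kernel then serves as the conditional law in (\ref{KS}) on both spaces, which
gives $\mu^\ta=\mu^\ha\circ U$. Hence $\sT\ta=(\hat\sT\ha)\circ U=\ta$.

By Theorem \ref{fixed}, $\al=\ta$. Consequently
\[
(B^1,B^2,X,Y,\ell^\al)=(\hat B^1,\hat B^2,\hat X,\hat Y,\ell^\ha)\circ U
\qquad\text{a.s.},
\]
and for every bounded Borel functional $\Phi$,
\[
\hE^{\hQ}\big[e^{\ell^\al_T}\,\Phi(B^1,B^2,X,Y)\big]
=\hE^{\hat\hQ}\big[e^{\ell^\ha_T}\,\Phi(\hat B^1,\hat B^2,\hat X,\hat Y)\big].
\]
Since $d\hP=e^{\ell^\al_T}d\hQ$ and $d\hat\hP=e^{\ell^\ha_T}d\hat\hQ$, this is
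the assertion.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BLM}
Buckdahn, R., Li, J., and Ma, J.,
{\it A general conditional McKean--Vlasov stochastic differential equation},
Ann. Appl. Probab., {\bf 33} (2023), no. 3, 2004--2023.
Statement numbers refer to the version of August 2021, arXiv:2108.03425.

\bibitem{DLY}
Du, K., Li, Y., and Ye, Y.,
{\it Particle approximation for a conditional McKean--Vlasov stochastic
differential equation}, arXiv:2403.17555 (2024).

\bibitem{FM}
Feng, Q. and Ma, J.,
{\it Superpositions for general conditional McKean--Vlasov stochastic
differential equations}, arXiv:2506.15341 (2025).

\bibitem{HSS}
Hammersley, W.~R.~P., \v{S}i\v{s}ka, D., and Szpruch, \L.,
{\it Weak existence and uniqueness for McKean--Vlasov SDEs with common noise},
Ann. Probab., {\bf 49} (2021), no. 2, 527--555.

\bibitem{KS}
Karatzas, I. and Shreve, S.~E.,
{\sl Brownian Motion and Stochastic Calculus}, 2nd ed., Springer, 1991.

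\bibitem{KX}
Kurtz, T.~G. and Xiong, J.,
{\it Particle representations for a class of nonlinear SPDEs},
Stochastic Process. Appl., {\bf 83} (1999), 103--126.

\bibitem{Lanford}
Lanford, O.~E., III,
{\it The classical mechanics of one-dimensional systems of infinitely many
particles. I. An existence theorem},
Comm. Math. Phys., {\bf 9} (1968), 176--191.

\bibitem{Villani}
Villani, C., {\sl Optimal Transport: Old and New}, Springer, 2009.

\end{thebibliography}
\end{document}
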